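\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\dive}{\mathrm{div}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\one}{\mathbf{1}}

\title{Many-particle limit for two species of Coulomb charges in higher dimension: recombination in thin wires and non-uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

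\begin{abstract}
We study two species of point charges in dimension $d\geq2$ which follow the gradient flow of the exact Coulomb energy, without noise or cut-off, and annihilate when they collide. We first take independent initial positions in a periodic wire of width $\eps$. We prove that, for all times, the law of the system is within $O(N^2\eps\log(1/\eps))$ in total variation of a one-dimensional Newtonian particle system in which each encounter is decided by an independent coin toss with an explicit bias. When this error vanishes, the empirical measures converge, uniformly in time, to the unique solution of the two-species Newtonian system with Langevin's recombination term, rather than to the mass-conserving system. We then show that, in a domain of fixed width, the macroscopic initial data do not determine the many-particle limit: for planar data, every non-negative recombination coefficient is attained by a sequence of exact particle solutions.
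\end{abstract}

\keywords{Coulomb interactions, deterministic particle limit, annihilation, Langevin recombination, molecular chaos}
\subjclass[2020]{Primary: 35Q70, 82C22. Secondary: 35L60, 60K35}

\maketitle

\section{Introduction}

Deriving a continuum equation from the motion of many interacting points is a basic task of kinetic theory. For first-order models the prototype is the passage from
\[
\dot X_i=\frac1N\sum_{k\neq i}K(X_i-X_k)\qquad\text{to}\qquad \partial_t\rho+\dive(\rho\,K*\rho)=0 .
\]
Lipschitz forces are covered by the stability argument of \cite{Dob}, and forces less singular than the Coulomb one by \cite{Hau,CCH}. The repulsive Coulomb case was settled by the modulated energy method \cite{Ser}. Recently, Nguyen and Serfaty \cite{NS} treated general kernels, including attractive ones. At the Coulomb singularity they reach the whole lifespan of a regular solution if $d\leq 2$, and short times for well separated particles if $d\geq3$. In all these results the limit is the equation obtained by replacing sums with integrals.

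\bigskip
Systems with two species were studied in \cite{DFF} for regular potentials. For the Newtonian force, normalised by $\dive K=2\delta_0$, with repulsion within each species and attraction between them, the formal limit is the case $\theta=0$ of
\begin{equation}\label{eq:pde-d}
\begin{cases}
\partial_t\rho+\dive\big(\rho\,K*(\rho-\eta)\big)=-4\theta\rho\eta,\\
\partial_t\eta-\dive\big(\eta\,K*(\rho-\eta)\big)=-4\theta\rho\eta .
\end{cases}
\end{equation}
On the line $K=\sign$, and \eqref{eq:pde-d} becomes
\begin{equation}\label{eq:pde}
\begin{cases}
\partial_t\rho+\partial_x(2u\rho)=-4\theta\rho\eta,\\
\partial_t\eta-\partial_x(2u\eta)=-4\theta\rho\eta,
\end{cases}
\qquad u(t,x)=\int_{-\infty}^x(\rho-\eta)(t,y)\,dy .
\end{equation}
For $\theta=0$ this system is well posed by \cite{CDFEFS}. Di Francesco, Esposito and Schmidtchen \cite{DES} proved that it is the many-particle limit of the unregularised one-dimensional dynamics. In their model two particles of opposite species pass through each other, unless they have the same rank, in which case they stop.

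In dimension $d\geq2$ the force is unbounded and opposite charges collide in finite time. The usual rule is then to remove them, as one does for ions, vortices and dislocations. Garroni, van Meurs, Peletier and Scardia \cite{GMPS} obtained conservative limits of Groma--Balogh type \cite{GB} when the force is regularised on a slowly vanishing scale, and gave examples of non-convergence. For planar Brownian charges, a conservative subsequential limit without annihilation was proven in \cite{MPS}, and the annihilating system with finitely many particles was constructed in \cite{MT}. At the opposite extreme, annihilating particles on the line with logarithmic interaction converge to an equation for the signed density alone \cite{MPP}, akin to the vortex model of \cite{AMS}. The simulations in \cite{HJM} show how strongly the limit depends on the collision rule. None of these works identifies the limit of the deterministic, unregularised dynamics in dimension $d\geq2$. How much mass is annihilated is raised as an open question in \cite{MPS}.

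A third candidate goes back to Langevin \cite{Lan}. The relative velocity of two opposite charges has flux $4/N$ into the collision point, whatever the ambient field. If colliding particles are uncorrelated, this gives \eqref{eq:pde-d} with $\theta=1$. For a deterministic flow, the absence of correlations is a hypothesis of molecular chaos, and it has to be propagated from the initial time.

\bigskip
In this paper we carry this out in a thin wire, in every dimension and for all times. Let $\Omega_\eps=\R\times(\R/\eps\Z)^{d-1}$ and let $K_\eps$ be its Coulomb force, normalised to tend to $\pm e_1$ as $x\to\pm\infty$. We consider
\begin{equation}\label{eq:ode}
\begin{cases}
\displaystyle \dot X_i=\frac1N\sum_{k\neq i}K_\eps(X_i-X_k)-\frac1N\sum_{j}K_\eps(X_i-Y_j),\\[2mm]
\displaystyle \dot Y_j=\frac1N\sum_{l\neq j}K_\eps(Y_j-Y_l)-\frac1N\sum_{i}K_\eps(Y_j-X_i),
\end{cases}
\end{equation}
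with $N$ particles of each species initially and removal of colliding pairs. Our results are as follows.
\begin{itemize}
\item For independent initial positions, uniform in the cross-section, the law of \eqref{eq:ode} is within $CN^2\eps\log(1/\eps)$ in total variation of an explicit Markov process, at all times. In this process the transversal coordinates are independent and uniform. The longitudinal ones follow the system of \cite{DES} with a different collision rule: particles of ranks $i$ and $j$ annihilate with probability
\[
\min\Big\{1,\frac{2}{2|i-j|+1}\Big\}.
\]
\item If $N^2\eps\log(1/\eps)\to0$, the empirical measures converge, uniformly on $[0,\infty)$, to the unique solution of \eqref{eq:pde} with $\theta=1$. The field $u$ is allowed to vanish on arbitrary sets. Thus Langevin's law holds, and the mass-conserving system is never the limit.
\item In the fixed domain $\Omega_1$, for initial densities depending on $x$ only, the solution of \eqref{eq:pde-d} is a limit of exact solutions of \eqref{eq:ode} for \emph{every} $\theta\in[0,\infty)$. Hence, for $d\geq2$, convergence of the initial empirical measures does not select a limit equation.
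\end{itemize}
We do not solve the problem for independent particles in a domain of fixed width; see Remark \ref{rem:open}.

The proof does not follow individual trajectories. Since the Coulomb potential is harmonic, the flow \eqref{eq:ode} preserves volume away from collisions. For exactly one collision rule, the density of the one-dimensional process is unchanged by crossings and loses mass at the Coulomb rate. This density is then an approximate solution of the Liouville equation of \eqref{eq:ode}. We bound the defect by a gradient estimate in $L^1$ which is uniform in time.

Some ingredients have close relatives elsewhere. The flux computation is Langevin's, and capture probabilities given by ratios of fluxes are classical in the theory of separatrix crossing \cite{Nei}. The kernel $K_\eps$ is that of quasi-one-dimensional Coulomb gases \cite{AJJ}. Steps which cross or annihilate at random appear in the deformed polynuclear growth model \cite{ABW}, and a regime of rare corners in the six-vertex model leads to a hyperbolic limit in \cite{BG}. Our bound on the gaps between particles is a variant of the $L^\infty$ estimate of \cite{DES}.

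\medskip
The remaining sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} collects the properties of the kernel and the notions of solution.
\item Section \ref{sec:1d} introduces the one-dimensional process. The key estimate is Lemma \ref{lem:gradient}.
\item Section \ref{sec:reduction} compares it with the Coulomb system, in Theorem \ref{thm:reduction}.
\item Section \ref{sec:continuum} proves uniqueness for the continuum system.
\item Section \ref{sec:limit} contains the many-particle limit, Theorem \ref{thm:langevin}, and the non-uniqueness result, Theorem \ref{thm:nonunique}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We fix $d\geq2$ and write points of $\Omega_\eps$ as $(x,z)$, with $x\in\R$ the longitudinal coordinate. We equip $\Omega_\eps$ with $\lambda=\eps^{1-d}dx\,dz$, so that cross-sections have unit mass. On $\Omega_1$ let
\begin{equation}\label{eq:green}
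G(x,z)=|x|-\sum_{\mathbf k\in\Z^{d-1}\setminus\{0\}}\frac{e^{-2\pi|\mathbf k||x|}}{2\pi|\mathbf k|}\,e^{2\pi i\mathbf k\cdot z},\qquad \Delta G=2\delta_0 .
\end{equation}
We set $K=\nabla G$ and $K_\eps(w)=K(w/\eps)$, and denote by $K^\parallel$ the first component of $K$. With $\kappa(s)=C_de^{-2\pi s}$ for a suitable constant $C_d$, the following properties hold.
\begin{itemize}
\item[(K1)] $K$ is odd, and it is smooth and divergence free away from $0$. Near $0$ we have $K(w)=2|\mathbb S^{d-1}|^{-1}w/|w|^d+O(1)$. The flux of $K_\eps$ through a small sphere, measured with $\lambda$, equals $2$.
\item[(K2)] $K^\parallel(0,z)=0$ for $z\neq0$.
\item[(K3)] $|K(x,z)-\sign(x)e_1|\leq\kappa(|x|)$ for $|x|\geq1$, and $\int|K^\parallel(x,z)-\sign(x)|\,dz\leq\kappa(|x|)$ for all $x\neq0$.
\end{itemize}
For the last bound, note that $\sign(x)K^\parallel(x,\cdot)$ is the Poisson kernel of the torus, which is positive and has unit mass.

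\begin{defn}\label{def:particles}
A particle solution solves \eqref{eq:ode} while the positions are distinct. Suppose that at some time the positions converge, and that each coincidence in the limit involves exactly one particle of each species. Then the coinciding pairs are removed and the motion continues, with the same factor $1/N$. At any other singularity the solution is sent to a cemetery state. It is called global if this never happens.
\end{defn}

Throughout we make the following assumption.
\begin{itemize}
\item[(A)] $\rho_0$ and $\eta_0$ are probability densities on $\R$ of bounded variation. They are bounded by $M$ and supported in a common interval of length $L$.
\end{itemize}
By \emph{independent initial data} we mean that the $2N$ particles are independent, each $X_i(0)$ with law $\rho_0(x)\lambda$ and each $Y_j(0)$ with law $\eta_0(x)\lambda$. If $x_i(t)$ and $y_j(t)$ are the longitudinal coordinates of the surviving particles, we set
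\[
\rho^N(t)=\frac1N\sum_i\delta_{x_i(t)},\qquad \eta^N(t)=\frac1N\sum_j\delta_{y_j(t)} .
\]
We write $\|\cdot\|$ for the total variation norm. The norm $\|\mu\|_\BL$ is the supremum of $\int\varphi\,d\mu$ over $1$-Lipschitz functions with $|\varphi|\leq1$. For pairs of measures we add the two norms.

\begin{defn}\label{def:solution}
Let $\theta\geq0$. A solution of \eqref{eq:pde} is a pair of non-negative functions $\rho,\eta\in L^\infty((0,\infty)\times\R)$, vanishing for $x$ outside a bounded interval, which satisfies \eqref{eq:pde} with initial datum $(\rho_0,\eta_0)$ against test functions in $C^1_c([0,\infty)\times\R)$.
\end{defn}

A solution has a representative which is Lipschitz in time for $\|\cdot\|_\BL$, and we always use it. The two masses remain equal, so $2u=\sign*(\rho-\eta)$. Viewed as functions on $\Omega_1$, solutions of \eqref{eq:pde} solve \eqref{eq:pde-d}.

\section{A one-dimensional system with random collisions}\label{sec:1d}

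\subsection{The collision rule}
A configuration with $n\leq N$ particles of each species is a point $\xi=(x,y)$ of
\[
\mC_n=\{x_1<\dots<x_n\}\times\{y_1<\dots<y_n\}.
\]
The set $\mC_0$ consists of the empty configuration. An index $\alpha\in\{1,\dots,2n\}$ denotes a particle of either species. The \emph{height} of $\xi$ is
\[
h(a)=\#\{i:x_i\leq a\}-\#\{j:y_j\leq a\}.
\]
When the positions are distinct we put $\ell_\alpha=\frac12(h(\xi_\alpha-)+h(\xi_\alpha+))\in\frac12+\Z$, and we call $m_\alpha=|\ell_\alpha|$ the \emph{level} of particle $\alpha$. Replacing $K_\eps$ by $\sign$ in \eqref{eq:ode} gives the velocities
\begin{equation}\label{eq:v}
v_\alpha=\frac{2\ell_\alpha}N\quad\text{for an $x$-particle},\qquad v_\alpha=-\frac{2\ell_\alpha}N\quad\text{for a $y$-particle}.
\end{equation}
Adjacent particles of opposite species have the same $\ell$. They therefore approach or recede at relative speed $4m/N$.

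When $x_i$ meets $y_j$, the height on both sides of the pair is $i-j$, and the pair arrives with level $m=|i-j|+\frac12$. If $i\neq j$ and the two particles cross, they leave with level $m-1$, and the signs of their $\ell$'s are unchanged. If $x_i<y_i$, both particles have $\ell>0$; if $x_i>y_i$, both have $\ell<0$. So $x_i$ and $y_i$ always move towards each other.

\begin{defn}\label{def:process}
Let $\theta\geq0$. In the $\theta$-process the particles move with the velocities \eqref{eq:v}. A pair meeting at level $m\geq\frac32$ crosses with probability $(1-1/m)^\theta$, independently of the past, and is removed otherwise. A pair meeting at level $\frac12$ is removed. The particles are relabelled after each removal.
\end{defn}

The $0$-process is the system of \cite{DES} with its stationary pairs deleted. The $1$-process has the collision rule stated in the introduction.

\subsection{Qualitative properties}
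For $k\geq1$ let $g_k(\xi)$ be the smallest of the numbers $x_{i+k}-x_i$ and $y_{j+k}-y_j$, with $g_k=+\infty$ if $n\leq k$.

\begin{lem}\label{lem:basic}
Along every trajectory of the $\theta$-process:
\begin{enumerate}
\item each $g_k$ is non-decreasing;
\item each particle moves monotonically, each pair meets at most once, and $|h(t,a)|\leq|h(0,a)|$ for almost every $a$;
\item if the particles start in an interval of length $L$, they stay in it, and none is left at time $NL$.
\end{enumerate}
\end{lem}

\begin{proof}
Between encounters,
\[
\frac d{dt}(x_{i+k}-x_i)=\frac2N\big(k-\#\{j:x_i<y_j<x_{i+k}\}\big).
\]
If $x_{i+k}-x_i=g_k$, the interval $(x_i,x_{i+k})$ contains at most $k$ particles of the other species, since otherwise $g_k$ would be smaller. So the derivative is non-negative. The same holds with the species exchanged, and removals cannot decrease $g_k$. This proves (1). In particular all encounters are binary, and the process is well defined.

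The sign of $\ell_\alpha$ never changes, so the motion is monotone, and two particles that have met move in opposite directions afterwards. By \eqref{eq:v}, the passage of a particle through $a$ moves $h(a)$ one unit towards zero. This proves (2). Finally, the two outermost particles move inwards and all speeds are at least $1/N$, which gives (3).
\end{proof}

\subsection{The law of the process}
In the rest of this section $\theta=1$. We call $\{x_i=y_j\}\subset\mC_n$ a \emph{wall}, and we call it \emph{absorbing} if $i=j$. The components of the complement of all walls are the \emph{chambers}; the field $v$ is constant on each of them. The components of the complement of the absorbing walls are the \emph{cells}.

Let $\xi\oplus a$ be the configuration obtained from $\xi$ by inserting one particle of each species at $a$. Let $\langle p\rangle$ denote the mean of the two one-sided traces of a function $p$ on a wall. We define
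\begin{equation}\label{eq:Q}
Qp_{n+1}(\xi)=\frac4N\int_\R\langle p_{n+1}\rangle(\xi\oplus a)\,da,\qquad \xi\in\mC_n .
\end{equation}

\begin{lem}\label{lem:density}
Let $\delta>0$ and $n_0\leq N$. Let $q\geq0$ be a Lipschitz function on $\mC_{n_0}$ with compact support in $\{g_1\geq\delta\}$. The law of the $1$-process started from $q$ has densities $p_n(t,\cdot)$ on $\mC_n$, $n\leq n_0$, which vanish where $g_1<\delta$. Both $p_n$ and $Qp_{n+1}$ are Lipschitz in $(t,\xi)$ on each cell, and, with $p_{n_0+1}=0$,
\begin{equation}\label{eq:liouville1d}
\partial_tp_n+v\cdot\nabla p_n=Qp_{n+1}\qquad\text{almost everywhere.}
\end{equation}
\end{lem}

\begin{proof}
Let $\Phi_t$ be the flow in which pairs always cross the non-absorbing walls. Backwards in time it is defined as long as $g_1>0$, and it never meets an absorbing wall. Crossings are transversal and finite in number, and those of different pairs do not affect each other. Hence $(s,\xi)\mapsto\Phi_{-s}\xi$ is continuous and piecewise affine on each cell.

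A crossing at level $m$ changes the normal speed from $4m/N$ to $4(m-1)/N$, so it multiplies volumes by $(m-1)/m$. This is exactly the probability of crossing. Therefore the density of the trajectories which suffer no annihilation is transported unchanged by $\Phi_t$.

The mass removed at a non-absorbing wall has flux $\frac1m\cdot\frac{4m}Np=\frac4Np$. At an absorbing wall both sides are incoming, with speed $2/N$, and the flux is $\frac4N\langle p\rangle$. It follows that
\begin{equation}\label{eq:mild}
p_n(t,\xi)=p_n(0,\Phi_{-t}\xi)+\int_0^tQp_{n+1}(s,\Phi_{s-t}\xi)\,ds .
\end{equation}
By Lemma \ref{lem:basic}(1), the terms vanish once $g_1<\delta$ along the backward orbit.

We conclude by downward induction on $n$. The integrand in \eqref{eq:Q} vanishes if $a$ is within $\delta$ of a particle of $\xi$. For other $a$, the insertion does not change the height at the other particles. So if $p_{n+1}$ is Lipschitz on cells, the same is true of $Qp_{n+1}$, and then of $p_n$ by \eqref{eq:mild}. Equation \eqref{eq:liouville1d} is the differential form of \eqref{eq:mild}.
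\end{proof}

We write $T_t$ for the evolution of densities. By approximation, it is a contraction on $L^1(\bigsqcup_n\mC_n)$.

\subsection{A gradient estimate}
Let $\Lambda(p)=\sum_n\sum_\alpha\int_{\mC_n}|\partial_\alpha p_n|\,d\xi$, with derivatives taken inside the chambers. Let $d_\alpha$ be the distance from particle $\alpha$ to the nearest other particle.

\begin{lem}\label{lem:gradient}
In the setting of Lemma \ref{lem:density}, $\Lambda(p(t))\leq\Lambda(q)$ for all $t$. Moreover, for every $\eps>0$,
\begin{equation}\label{eq:gradient}
\int_0^\infty\sum_{n,\alpha}\int_{\{d_\alpha<\delta/2\}}\frac1N\,\kappa\Big(\frac{d_\alpha}\eps\Big)\,|\partial_\alpha p_n|\,d\xi\,dt\leq C\eps\log(2N)\,\Lambda(q),
\end{equation}
where $C$ depends only on $d$.
\end{lem}

\begin{proof}
\textbf{Step 1: conditions at the walls.}
In a chamber, $\partial_\alpha p_n$ solves \eqref{eq:liouville1d} with the bounded source $\partial_\alpha Qp_{n+1}$. Since $v$ is constant and transversal to the walls, $\partial_\alpha p_n$ has traces on them. The traces of tangential derivatives are the derivatives of the trace of $p_n$.

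Consider a non-absorbing wall $\{x_i=y_j\}$ of level $m$. Let $P_1,P_2$ be the traces of $\partial_{x_i}p_n,\partial_{y_j}p_n$ on the incoming side, and $P_1',P_2'$ those on the outgoing side. As $p_n$ is continuous across the wall, so are $\partial_tp_n$ and the derivatives with respect to the other particles, and $P_1'+P_2'=P_1+P_2$. Comparing \eqref{eq:liouville1d} on the two sides gives $(m-1)(P_1'-P_2')=m(P_1-P_2)$. Hence
\[
(m-1)P_1'=(m-\tfrac12)P_1-\tfrac12P_2,\qquad (m-1)P_2'=(m-\tfrac12)P_2-\tfrac12P_1,
\]
and therefore
\begin{equation}\label{eq:wall}
(m-1)\big(|P_1'|+|P_2'|\big)\leq m\big(|P_1|+|P_2|\big).
\end{equation}

\textbf{Step 2: a weighted inequality.}
Let $\omega_\alpha\geq0$ be weights on $\{g_1\geq\delta\}$, Lipschitz in each chamber, with two properties.
\begin{itemize}
\item[(a)] At a non-absorbing wall, the two meeting particles have a common weight, which is the same on both sides.
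\item[(b)] At any wall, the weight of every other particle is the same on both sides, and is unchanged by removing the pair.
\end{itemize}
We claim that
\begin{equation}\label{eq:weighted}
\frac d{dt}\sum_{n,\alpha}\int\omega_\alpha|\partial_\alpha p_n|\leq\sum_{n,\alpha}\int(v\cdot\nabla\omega_\alpha)\,|\partial_\alpha p_n| .
\end{equation}
To see this, multiply the equation for $|\partial_\alpha p_n|$ by $\omega_\alpha$ and integrate over each chamber. At a non-absorbing wall, the two meeting particles give a non-positive net contribution, by (a) and \eqref{eq:wall}. At an absorbing wall there is only outflow. For any other particle $\alpha$, the net loss at a wall of either type is $\frac4N\omega_\alpha\langle|\partial_\alpha p_n|\rangle$. By (b) these losses dominate the source terms on $\mC_{n-1}$, because
\[
|\partial_\alpha Qp_n|(\xi)\leq\frac4N\int_\R\langle|\partial_\alpha p_n|\rangle(\xi\oplus a)\,da .
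\]
This proves \eqref{eq:weighted}. The choice $\omega_\alpha=1$ gives the first assertion.

\textbf{Step 3: choice of the weights.}
Let $\phi(s)=\int_s^{\delta/2}\kappa(r/\eps)\,dr$ for $s\leq\delta/2$, and $\phi(s)=0$ otherwise. Then $\phi(0)\leq C\eps$. Define
\[
c_{1/2}=\frac{\phi(0)}2,\qquad c_m=c_{m-1}+\frac{\phi(0)}{4m}+\frac{\phi(0)}{4(m-1)} .
\]
On $\{g_1\geq\delta\}$ a particle has at most one neighbour at distance less than $\delta/2$. This neighbour is adjacent to it and of the opposite species. We set
\[
\omega_\alpha=c_{m_\alpha}\pm\frac{\phi(d_\alpha)}{4m_\alpha},
\]
with the plus sign if the two recede and the minus sign if they approach.

Property (a) is the recursion defining $c_m$. Property (b) holds because all other particles are at distance at least $\delta$ from a meeting pair. We have $0\leq\omega_\alpha\leq C\eps\log(2N)$. Since the relative speed is $4m_\alpha/N$,
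\[
v\cdot\nabla\omega_\alpha=-\frac1N\,\kappa(d_\alpha/\eps)\,\one_{\{d_\alpha<\delta/2\}} .
\]
Integrating \eqref{eq:weighted} in time gives \eqref{eq:gradient}.
\end{proof}

\section{Molecular chaos for the Coulomb system}\label{sec:reduction}

In this section, unless stated otherwise,
\begin{equation}\label{eq:regime}
\eps\leq e^{-8},\qquad N^2\eps\leq1,\qquad \delta=\eps\log(1/\eps).
\end{equation}
For a configuration $Z=(X,Y)$ in $\Omega_\eps$ we order each species by its longitudinal coordinates, which form a point $\xi\in\mC_n$. A density $p$ on $\mC_n$ defines the measure $\bar p=p(\xi)\,\lambda^{\otimes2n}$, under which the transversal coordinates are independent and uniform.

\subsection{The stopped dynamics}
Let $U_n$ be the set of configurations with $g_1(\xi)>\delta/2$ and $X_i\neq Y_j$ for all $i,j$. The vector field $V$ of \eqref{eq:ode} is smooth and divergence free on $U_n$, by (K1).

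In $U_n$, a particle has at most one neighbour at longitudinal distance at most $\delta/4$, and this neighbour is of the opposite species. By (K3), the total force from all other particles is bounded by a constant depending only on $d$. For such a pair, $W=X_i-Y_j$ therefore satisfies
\begin{equation}\label{eq:pair}
\dot W=-\frac2NK_\eps(W)+O(1),\qquad \dot X_i+\dot Y_j=O(1).
\end{equation}
By (K1) there is $r_0=r_0(d,N,\eps)>0$ such that, once $|W|\leq r_0$, the distance $|W|$ decreases and reaches zero in finite time, unless the trajectory leaves $U_n$ earlier. Consequently a trajectory which leaves $U_n$ converges at its exit time, and it exits either through $\{g_1=\delta/2\}$ or by binary collisions.

We \emph{discard} a trajectory as soon as $g_1\leq\delta/2$. Let $S_t$ be the resulting linear evolution of finite signed measures, including annihilations. It is a contraction for $\|\cdot\|$.

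\begin{lem}\label{lem:continuity}
Let $\mathsf m(t)=\rho^N(t)(\R)$. Along a trajectory which is not discarded, for $s\leq t$,
\[
\|(\rho^N,\eta^N)(t)-(\rho^N,\eta^N)(s)\|_\BL\leq C(t-s+\delta)+2\big(\mathsf m(s)-\mathsf m(t)\big),
\]
where $C$ depends only on $d$.
\end{lem}

\begin{proof}
Let $\psi$ be odd and $1$-Lipschitz, with $\psi(a)=a$ for $|a|\leq\delta/8$ and $\psi(a)=0$ for $|a|\geq\delta/4$. Set $\tilde\xi_\alpha=\xi_\alpha-\frac12\sum_\beta\psi(\xi_\alpha-\xi_\beta)$. If $\alpha$ has a neighbour within $\delta/8$, then $\tilde\xi_\alpha$ is their midpoint, whose velocity is bounded by \eqref{eq:pair}. Otherwise all the velocities involved are bounded by (K3), since $\delta/8\geq\eps$. The removal of another pair does not change $\tilde\xi_\alpha$. So a particle which survives until time $t$ moves longitudinally by at most $C(t-s)+\delta$. The last term accounts for the removed particles.
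\end{proof}

\subsection{Comparison of the two evolutions}

\begin{prop}\label{prop:comparison}
Assume \eqref{eq:regime}. Let $q$ be as in Lemma \ref{lem:density}, and suppose that on its support all particles lie in a fixed interval of length $L'$. Then
\[
\sup_{t\geq0}\big\|S_t\bar q-\overline{T_tq}\big\|\leq C\eps\,\big(L'+\log(2N)\big)\big(\|q\|_{L^1}+\Lambda(q)\big),
\]
where $C$ depends only on $d$.
\end{prop}

\begin{proof}
\textbf{Step 1: the defect.}
Let $p(t)=T_tq$, and define $\mR_n$ on $(0,\infty)\times U_n$ by
\begin{equation}\label{eq:defect}
\partial_t\bar p_n+\dive(V\bar p_n)=\overline{Qp_{n+1}}+\mR_n .
\end{equation}
Recall that $\dive V=0$, that $p_n$ does not depend on the transversal variables, and that $p_n$ jumps only across absorbing walls. By \eqref{eq:liouville1d}, $\mR_n$ is the sum of the function $\sum_\alpha(V^\parallel_\alpha-v_\alpha)\partial_\alpha p_n$ and of a measure on the absorbing walls.

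We integrate the first part over the transversal variables. By (K3),
\[
\int|V_\alpha^\parallel-v_\alpha|\leq\frac1N\sum_{\beta\neq\alpha}\kappa\Big(\frac{|\xi_\alpha-\xi_\beta|}{\eps}\Big)\leq\frac1N\,\kappa\Big(\frac{d_\alpha}\eps\Big)\one_{\{d_\alpha<\delta/2\}}+C\eps^\pi
\]
on the support of $p_n$. Moreover $p_n=0$ for $n\geq1$ and $t>NL'$. By Lemma \ref{lem:gradient}, the total mass of this part, summed over $n$, is at most
\[
C\big(\eps\log(2N)+NL'\eps^\pi\big)\Lambda(q).
\]

On the wall $\{x_i=y_i\}$ the density of the second part is, up to sign, the jump of $p_n$ times $V^\parallel_{x_i}-V^\parallel_{y_i}$. The mutual force of the pair does not contribute, by (K2). The terms $\sign(x)e_1$ in the forces of the other particles sum to zero, because the height around the pair is zero. Their remainders are $O(\eps^\pi)$. The integral of $\frac4N\langle p_n\rangle$ over time and over all walls is the expected number of annihilations, which is at most $N\|q\|_{L^1}$. So the second part has total mass at most $CN^2\eps^\pi\|q\|_{L^1}$. By \eqref{eq:regime}, $\mR=(\mR_n)_n$ satisfies
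\begin{equation}\label{eq:Rbound}
\|\mR\|\leq C\eps\big(L'+\log(2N)\big)\big(\|q\|_{L^1}+\Lambda(q)\big).
\end{equation}

\textbf{Step 2: Duhamel's formula.}
Fix $n\geq1$. Let $\Sigma_n$ be the finite signed measure on $[0,\infty)\times U_n$ obtained by adding $\delta_{t=0}\otimes\bar p_n(0)$ to the right-hand side of \eqref{eq:defect}. For $r<r_0$, let $U_n^r\subset U_n$ be the set where $|X_i-Y_j|>r$ for all $i,j$.

The field $V$ is smooth and bounded on $U_n^r$. The function $p_n$ vanishes near the part $\{g_1=\delta/2\}$ of the boundary, and $V$ points outwards on the rest of it. Integrating \eqref{eq:defect} along characteristics therefore gives two facts.
\begin{itemize}
\item[(i)] In $U_n^r$, the measure $\bar p_n(t)$ is the image of $\Sigma_n$ under the flow, trajectories being dropped when they exit.
\item[(ii)] The image of $\Sigma_n$ under the map giving the time and place of exit from $U_n^r$ is the outward flux of $\bar p_n$.
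\end{itemize}

Let $r\to0$. Then (i) holds in $U_n$. The time and place of exit from $U_n^r$ converge to those from $U_n$, so the images in (ii) converge weakly, by dominated convergence. On the other hand, by \eqref{eq:pair} and (K1), the flux through $\{|X_i-Y_j|=r\}$ converges weakly to the measure with density $\frac4N\langle p_n\rangle$ on $\{X_i=Y_j\}$. The mean of the traces appears because the leading term of $K_\eps$ is isotropic, so that each side of the wall carries half of the flux.

Thus the image of $\Sigma_n$ under the exit map of $U_n$ is carried by single binary collisions. After removing the colliding pair it equals $\overline{Qp_n}\,dt$, which is the source term in the equation for $\bar p_{n-1}$. Concatenating from $n=n_0$ down to $n=0$, we obtain
\[
\bar p(t)=S_t\bar q+\int_0^tS_{t-s}\mR(s)\,ds .
\]
Since $S_t$ is a contraction, the assertion follows from \eqref{eq:Rbound}.
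\end{proof}

\begin{thm}\label{thm:reduction}
Let $d\geq2$, $N\geq1$ and $\eps\leq\frac12$, and assume \textup{(A)}. Let $Z(t)$ be the particle solution of \eqref{eq:ode} with independent initial data. Let $p(t)$ be the density of the $1$-process started from the same longitudinal coordinates. Then
\[
\sup_{t\geq0}\big\|\mathrm{Law}(Z(t))-\bar p(t)\big\|\leq CN^2\eps\log(1/\eps),
\]
where $C$ depends only on $d$, $L$ and the total variations of $\rho_0$ and $\eta_0$. Outside an event of probability at most $CN^2\eps\log(1/\eps)$, the solution is global and all particles have annihilated by time $NL$.
\end{thm}

\begin{proof}
We may assume \eqref{eq:regime}, since otherwise the bounds are trivial. The initial density on $\mC_N$ is $q^0=(N!)^2\prod_i\rho_0(x_i)\prod_j\eta_0(y_j)$. Let $\rho_0^\delta,\eta_0^\delta$ be mollifications at scale $\delta$. Let $\zeta$ be $1$-Lipschitz, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Set
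\[
q=(N!)^2\prod_i\rho_0^\delta(x_i)\prod_j\eta_0^\delta(y_j)\prod_{i<k}\zeta\Big(\frac{x_k-x_i}\delta\Big)\zeta\Big(\frac{y_k-y_i}\delta\Big).
\]
The mollification changes $q^0$ by $O(N\delta)$ in $L^1$, and the mollified factors contribute $O(N)$ to $\Lambda(q)$. Two given independent particles are within $2\delta$ of each other with probability at most $4M\delta$. Hence each of the fewer than $N^2$ cut-offs contributes $O(\delta)$ to $\|q-q^0\|_{L^1}$ and $O(1)$ to $\Lambda(q)$. Therefore
\[
\|q-q^0\|_{L^1}\leq CN^2\delta,\qquad\Lambda(q)\leq CN^2 .
\]
Proposition \ref{prop:comparison} and the contraction property of $S_t$ and $T_t$ give
\begin{equation}\label{eq:stoppedTV}
\sup_{t\geq0}\big\|S_t\overline{q^0}-\bar p(t)\big\|\leq CN^2\delta .
\end{equation}
The law of $Z(t)$ exceeds $S_t\overline{q^0}$ by a non-negative measure. Its mass is at most $CN^2\delta$, because $\bar p(t)$ is a probability measure. This proves the first bound. At $t=NL$ the measure $\bar p(t)$ is concentrated on the empty configuration. So, outside an event of probability $CN^2\delta$, the trajectory reaches the empty configuration by that time without being discarded.
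\end{proof}

\section{The continuum system}\label{sec:continuum}

We need uniqueness in a class which also contains solutions of infinite mass. We call $(\rho,\eta,u)$ an \emph{admissible triple} if $\rho,\eta$ are bounded and non-negative on $(0,\infty)\times\R$, $u$ is bounded and Lipschitz, and
\begin{equation}\label{eq:admissible}
\partial_xu=\rho-\eta,\qquad\partial_tu=-2u(\rho+\eta).
\end{equation}
Subtracting the equations in \eqref{eq:pde} shows that every solution gives an admissible triple. Let $u_0=u(0,\cdot)$, and let $M'$ be a bound for $\rho$ and $\eta$. By \eqref{eq:admissible}, $u$ has the sign of $u_0$ and
\begin{equation}\label{eq:ubounds}
e^{-4M't}|u_0(x)|\leq|u(t,x)|\leq|u_0(x)| .
\end{equation}
We set $\mO=\{u_0\neq0\}$ and $\mZ=\{u_0=0\}$. In the next lemma the data $\rho_0,\eta_0$ are only assumed to be bounded and non-negative, with $u_0'=\rho_0-\eta_0$.

\begin{lem}\label{lem:unique}
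Let $\theta\geq0$. An admissible triple satisfies the two evolution equations in \eqref{eq:pde}, with data $(\rho_0,\eta_0)$, if and only if
\begin{equation}\label{eq:conservative}
\partial_t\big(\rho|u|^{-\theta}\big)+\partial_x\big(2u\rho|u|^{-\theta}\big)=0,\qquad
\partial_t\big(\eta|u|^{-\theta}\big)-\partial_x\big(2u\eta|u|^{-\theta}\big)=0
\end{equation}
in $[0,\infty)\times\mO$ with the corresponding data, and
\begin{equation}\label{eq:onZ}
\rho=\eta=\frac{\rho_0}{1+4\theta t\rho_0}\qquad\text{almost everywhere in }(0,\infty)\times\mZ .
\end{equation}
For given $(\rho_0,\eta_0,u_0)$ there is at most one such triple.
\end{lem}

\begin{proof}
By \eqref{eq:admissible},
\[
(\partial_t+2u\partial_x)u=-4u\eta,\qquad(\partial_t-2u\partial_x)u=-4u\rho .
\]
The function $|u|^{-\theta}$ is locally Lipschitz for $x\in\mO$. By the product rule, \eqref{eq:pde} and \eqref{eq:conservative} are equivalent there.

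Let $\chi_\sigma=\min\{1,(|u_0|/\sigma-1)_+\}$. As $\sigma\to0$ we have $\chi_\sigma\to\one_\mO$ and, by \eqref{eq:ubounds},
\[
|u\,\partial_x\chi_\sigma|\leq C\,\one_{\{0<|u_0|\leq2\sigma\}}\to0 .
\]
So if \eqref{eq:pde} holds in $\mO$, then $\one_\mO\rho$ and $\one_\mO\eta$ satisfy it on the whole line. On $\mZ$ we have $u=0$, and hence $\rho=\eta$ almost everywhere. What remains of the equations is $\partial_t(\one_\mZ\rho)=-4\theta\one_\mZ\rho^2$, which is \eqref{eq:onZ}. This proves the equivalence.

It remains to prove uniqueness on a component $I$ of $\mO$. Exchanging the species if necessary, we assume $u_0>0$ on $I$. By \eqref{eq:conservative} there are locally Lipschitz functions $r,s$ on $[0,\infty)\times I$ with
\[
\partial_xr=\rho u^{-\theta},\qquad\partial_xs=\eta u^{-\theta},\qquad\partial_tr+2u\,\partial_xr=0,\qquad\partial_ts-2u\,\partial_xs=0 .
\]
By \eqref{eq:admissible} we can normalise them so that $r-s=\int_1^uw^{-\theta}dw$.

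Let $\tilde r,\tilde s,\tilde u$ correspond to a second triple with the same data, with $\tilde r=r$ and $\tilde s=s$ at $t=0$. Put $A=r-\tilde r$ and $B=s-\tilde s$. Since $u,\tilde u\leq u_0$, we have $|u-\tilde u|\leq u_0^\theta|A-B|$. Hence, by \eqref{eq:ubounds},
\[
|\partial_tA+2u\,\partial_xA|=2|u-\tilde u|\,\tilde\rho\,\tilde u^{-\theta}\leq2M'e^{4\theta M't}|A-B| .
\]
The same bound holds for $\partial_tB-2u\,\partial_xB$.

Fix $(T,x_*)$ with $x_*\in I$, and let $D$ be the region between the two backward solutions of $\dot x=\pm2u_0(x)$ through this point. It is a compact subset of $[0,T]\times I$, because $u_0$ is bounded, Lipschitz and zero at the finite endpoints of $I$. Backward characteristics of $\pm2u$ stay in $D$. Their flows are bi-Lipschitz, so the two bounds can be integrated along almost every characteristic, and by continuity along all of them. Gr\"onwall's lemma, applied to the maximum of $|A|+|B|$ over the time slices of $D$, gives $A=B=0$ in $D$. Thus the two triples coincide.
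\end{proof}

\begin{rem}
For $\theta=1$, on the set where $u>0$, the functions $w=1/u$ and $\mathsf v=2(r+s)$ solve
\[
\partial_tw-\partial_x\mathsf v=0,\qquad\partial_t\mathsf v+\partial_x(4/w)=0 .
\]
This is isothermal gas dynamics in Lagrangian coordinates, with Riemann invariants $r$ and $s$.
\end{rem}

\section{The continuum system as a many-particle limit}\label{sec:limit}

\subsection{The limit of the one-dimensional process}
We begin with a local statement, which we shall use at two different scales. Consider the $\theta$-process with a parameter $\nu$ in place of $N$ in \eqref{eq:v}, and with any finite number of pairs. Let $\rho^\nu,\eta^\nu$ be its empirical measures, with masses $1/\nu$, and let $u^\nu=h/\nu$.

\begin{lem}\label{lem:local}
Let $\nu\to\infty$ along a sequence, and let the initial configurations be deterministic. Assume that $g_k\geq k/(M'\nu)$ initially, for some $k=o(\nu)$. Assume also that $(\rho^\nu,\eta^\nu)(0)\to(\rho_0,\eta_0)$ vaguely and that $u^\nu(0)\to u_0$ locally uniformly, with $u_0$ bounded.
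\begin{enumerate}
\item For every choice of the outcomes of the encounters, $(\rho^\nu,\eta^\nu,u^\nu)$ is relatively compact, vaguely in space-time for the measures and locally uniformly for $u^\nu$. All limit points are admissible triples with $u(0)=u_0$.
\item Every subsequence has a further subsequence along which, almost surely, all limit points satisfy \eqref{eq:conservative}.
\item If a limit point solves \eqref{eq:pde} with data $(\rho_0,\eta_0)$, then the measures converge to it vaguely in space, locally uniformly in time.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:basic}, at all times
\begin{equation}\label{eq:meso}
\rho^\nu(J),\ \eta^\nu(J)\leq M'|J|+k/\nu\qquad\text{for every interval }J .
\end{equation}
By the same lemma, on any given compact set the speeds are at most $2\|u_0\|_\infty+1$ for large $\nu$. Let $\hat u^\nu=\ell_\alpha/\nu$ at the position of particle $\alpha$. It differs from $u^\nu$ by $1/(2\nu)$. In the sense of distributions,
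\[
\partial_xu^\nu=\rho^\nu-\eta^\nu,\qquad\partial_tu^\nu=-2\hat u^\nu(\rho^\nu+\eta^\nu).
\]
With \eqref{eq:meso}, this shows that $u^\nu$ is locally uniformly Lipschitz in $(t,x)$ up to an error $o(1)$. Compactness follows, and we can pass to the limit in both identities. This proves (1).

For (2), let $\varphi\in C_c^1([0,\infty)\times\mO)$. By (1) and \eqref{eq:ubounds}, there is $c>0$ such that, for large $\nu$ and all outcomes, particles in the support of $\varphi$ have level at least $c\nu$. Consider
\[
\mathcal M(t)=\Big[\int\varphi\,|\hat u^\nu|^{-\theta}d\rho^\nu\Big]_0^t-\int_0^t\!\!\int\big(\partial_t\varphi+2\hat u^\nu\partial_x\varphi\big)|\hat u^\nu|^{-\theta}d\rho^\nu\,ds .
\]
It is constant between encounters. At an encounter of level $m$, the weight $(m/\nu)^{-\theta}$ of the $x$-particle becomes $((m-1)/\nu)^{-\theta}$ with probability $(1-1/m)^\theta$, and zero otherwise. Its mean is unchanged, so $\mathcal M$ is a martingale. Each jump has conditional variance at most $C\nu^{-2}m^{-1}\leq C\nu^{-3}$. Only $O(\nu)$ particles visit the support of $\varphi$, so there are $O(\nu^2)$ encounters in it. Hence $\mathbb E\,\mathcal M(\infty)^2=O(1/\nu)$.

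The same argument applies to $\eta^\nu$. Along a subsequence, these martingales tend to zero almost surely for a countable dense set of test functions. Since $u^\nu$ converges locally uniformly, every limit point satisfies \eqref{eq:conservative}.

For (3), let $0\leq\varphi\in C^1_c(\R)$. The functions $t\mapsto\int\varphi\,d\rho^\nu(t)-C_\varphi t$ are non-increasing for a suitable constant $C_\varphi$. They converge at $t=0$ and in the sense of distributions, and the limit is continuous on $[0,\infty)$. Therefore they converge locally uniformly. The same holds for $\eta^\nu$.
\end{proof}

\begin{prop}\label{prop:lln}
Assume \textup{(A)} and let $\theta\geq0$. System \eqref{eq:pde} has a unique solution $(\rho,\eta)$. For the $\theta$-process with independent initial data and every $T>0$,
\[
\sup_{t\leq T}\|(\rho^N,\eta^N)(t)-(\rho,\eta)(t)\|_\BL\to0\qquad\text{in probability.}
\]
\end{prop}

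\begin{proof}
Uniqueness is contained in Lemma \ref{lem:unique}. We realise all the processes on one probability space and take $k=\lceil N^{1/4}\rceil$. If $g_k<k/(2MN)$ initially, some particle is followed by $k$ others of its species within that distance. By Chernoff's bound this has probability at most $2Ne^{-k/6}$. The initial distribution functions converge uniformly almost surely. So, conditionally on the initial data, Lemma \ref{lem:local} applies with $\nu=N$ and $M'=2M$.

It remains to verify \eqref{eq:onZ}. The mechanism is that the random field on $\mZ$, although only of size $N^{-1/2}$, keeps the levels large. Define
\[
\varrho^N(t,x)=\sqrt N\,\rho^N(t)\big([x,x+N^{-1/2}]\big).
\]
By \eqref{eq:meso} these functions are bounded, and they have the same weak limits as $\rho^N$.

Almost every $x_0\in\mZ$ is a point of continuity of $\rho_0$ and $\eta_0$ at which they have a common value $c$. Fix such a point and change variables to $x'=\sqrt N(x-x_0)$. This turns the system into the $\theta$-process with $\nu=\sqrt N$, and the condition on $g_k$ holds with $k=o(\nu)$. Both rescaled initial measures converge in probability to $c\,dx'$.

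Since $u_0(x_0)=0$, the two initial distribution functions have the same value $F$ at $x_0$. By the central limit theorem, $u^\nu(0,0)=h(0,x_0)/\sqrt N$ converges in law to a centred Gaussian variable $\gamma$ of variance $2F(1-F)$. Hence $u^\nu(0,\cdot)$ converges in law, locally uniformly, to the constant $\gamma$. By Skorokhod's theorem we may assume, for this step, that these convergences are almost sure.

If $c>0$, then $0<F<1$ and $\gamma\neq0$ almost surely, so the rescaled problem has $\mO=\R$. It is solved by the admissible triple
\[
\rho=\eta=\frac c{1+4\theta ct},\qquad u=\gamma\exp\Big(-\int_0^t\frac{4c\,ds}{1+4\theta cs}\Big).
\]
By Lemmas \ref{lem:unique} and \ref{lem:local}, the rescaled measures converge to these constant densities, which do not depend on $\gamma$. If $c=0$, they converge to zero, because the speeds are locally bounded. In both cases
\[
\varrho^N(t,x_0)\to\frac{\rho_0(x_0)}{1+4\theta t\rho_0(x_0)}\qquad\text{in probability.}
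\]
By dominated convergence this also holds in $L^1_{\mathrm{loc}}([0,\infty)\times\mZ)$, in probability. The same is true for the second species.

Thus every subsequence has a further subsequence along which, almost surely, all limit points satisfy \eqref{eq:conservative} and \eqref{eq:onZ}. They are supported in the initial interval, so by Lemma \ref{lem:unique} they are solutions of \eqref{eq:pde}. This proves existence. Uniqueness and Lemma \ref{lem:local}(3) give the convergence.
\end{proof}

\subsection{The limit of the Coulomb system}
We shall use the following consequence of Lemma \ref{lem:continuity}. Let $(\rho,\eta)$ solve \eqref{eq:pde}, and set $E(t)=\|(\rho^N,\eta^N)(t)-(\rho,\eta)(t)\|_\BL$ along a trajectory of \eqref{eq:ode} which is not discarded. For every partition $0=t_0<\dots<t_J=T$ of mesh $\tau$,
\begin{equation}\label{eq:grid}
\sup_{t\leq T}E(t)\leq C\Big(\tau+\delta+\max_jE(t_j)\Big),
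\end{equation}
where $C$ depends only on $d$ and on the solution. Indeed, the solution is Lipschitz in time, and the mass lost by the particles on $[t_j,t_{j+1}]$ is at most $C\tau+E(t_j)+E(t_{j+1})$.

We can now prove the main result.

\begin{thm}\label{thm:langevin}
Let $d\geq2$ and assume \textup{(A)}. Let $\eps=\eps_N\leq\frac12$ satisfy $N^2\eps\log(1/\eps)\to0$. With probability tending to one, the particle solution of \eqref{eq:ode} with independent initial data is global. Moreover,
\[
\sup_{t\geq0}\|(\rho^N,\eta^N)(t)-(\rho,\eta)(t)\|_\BL\to0\qquad\text{in probability,}
\]
where $(\rho,\eta)$ is the unique solution of
\[
\partial_t\rho+\partial_x(2u\rho)=-4\rho\eta,\qquad\partial_t\eta-\partial_x(2u\eta)=-4\rho\eta,\qquad u=\int_{-\infty}^x(\rho-\eta),
\]
with initial datum $(\rho_0,\eta_0)$. This solution satisfies $\rho,\eta\leq M/(1+2Mt)$.
\end{thm}

\begin{proof}
The field $2u$ is Lipschitz, and along almost every one of its characteristics
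\[
\dot\rho=-2\rho\,\partial_xu-4\rho\eta=-2\rho(\rho+\eta)\leq-2\rho^2 .
\]
This gives the bound on $\rho$, and the one on $\eta$ is symmetric. The supports stay in an interval of length $L$, so the masses tend to zero.

By Theorem \ref{thm:reduction} and Proposition \ref{prop:lln}, $E(t)\to0$ in probability for each fixed $t$. By \eqref{eq:stoppedTV}, the probability that the trajectory is ever discarded tends to zero. Hence \eqref{eq:grid} gives uniform convergence on each $[0,T]$. Finally, the mass of the particles is non-increasing, so
\[
\sup_{t\geq T}E(t)\leq E(T)+4\int_\R\rho(T,x)\,dx .
\]
The last term is arbitrarily small for large $T$.
\end{proof}

\subsection{Non-uniqueness in a domain of fixed width}
Let $(\rho^\theta,\eta^\theta)$ denote the solution of \eqref{eq:pde} with coefficient $\theta$, viewed as a solution of \eqref{eq:pde-d} in $\Omega_1$.

\begin{thm}\label{thm:nonunique}
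Let $d\geq2$ and assume \textup{(A)}. For every $\theta\in[0,\infty)$ there is a sequence of global particle solutions of \eqref{eq:ode} with $\eps=1$ and $N\to\infty$ such that
\[
\Big(\frac1N\sum_i\delta_{X_i(t)},\ \frac1N\sum_j\delta_{Y_j(t)}\Big)\to\big(\rho^\theta(t,x)\,dx\,dz,\ \eta^\theta(t,x)\,dx\,dz\big)
\]
in $\|\cdot\|_\BL$, locally uniformly in $t\geq0$. These limits have the same initial datum, and they are distinct for distinct $\theta$.
\end{thm}

\begin{proof}
\textbf{Step 1: solutions in a wire.}
Fix $T>0$, $\tau\in(0,1)$ and a partition $(t_j)$ of $[0,T]$ of mesh at most $\tau$. Let $A_j$ be the set of one-dimensional configurations whose empirical measures are within $\tau$ of $(\rho^\theta,\eta^\theta)(t_j)$. By Proposition \ref{prop:lln} we can fix $N\geq1/\tau$ such that, with positive probability, the $\theta$-process lies in $A_j$ at time $t_j$ for all $j$.

A trajectory involves finitely many coin tosses, and every outcome which is possible for the $\theta$-process has positive probability for the $1$-process. So the same event has positive probability for the $1$-process. We add to the partition a final time larger than $T$ and $NL$, with target set $\mC_0$. By Lemma \ref{lem:basic}(3), this does not change the probability.

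Keep $N$ fixed and let $\eps\to0$. For every $q\in L^1(\bigsqcup_n\mC_n)$ and every $t$,
\[
\|S_t\bar q-\overline{T_tq}\|\to0 .
\]
For non-negative Lipschitz $q$ with compact support in some $\mC_n$ this is Proposition \ref{prop:comparison}. The general case follows by linearity, density and contraction. We apply this successively to $\one_{A_0}q^0$, to $\one_{A_1}T_{t_1}(\one_{A_0}q^0)$, and so on, where $q^0$ is the initial density. It follows that the probability that the Coulomb system is not discarded and visits all the target sets converges to that for the $1$-process.

This probability is therefore positive for small $\eps$. We choose $\eps\leq\tau$ with $1/\eps$ an integer and $\delta\leq\tau$, and we pick one such trajectory. It is global, and by \eqref{eq:grid} its empirical measures are within $C\tau$ of $(\rho^\theta,\eta^\theta)$ on $[0,T]$.

\textbf{Step 2: lifting to $\Omega_1$.}
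Let $\Gamma=\{0\}\times(\eps\Z/\Z)^{d-1}$. Replace each particle by its $\eps^{1-d}$ preimages under the covering $\Omega_1\to\Omega_\eps$. By \eqref{eq:green} and the oddness of $K$,
\[
\sum_{\gamma\in\Gamma}K(w+\gamma)=\eps^{1-d}K_\eps(w),\qquad\sum_{\gamma\in\Gamma\setminus\{0\}}K(\gamma)=0 .
\]
So the lifted trajectory is a global particle solution in $\Omega_1$, with $N\eps^{1-d}$ particles of each species. Its empirical measures are within $C\eps$ of $\rho^N(t)\otimes dz$ and $\eta^N(t)\otimes dz$. Letting $\tau\to0$ and $T\to\infty$ gives the required sequence.

\textbf{Step 3: the limits are distinct.}
Suppose that two different values of $\theta$ gave the same solution. Then $\rho\eta=0$, so this solution would conserve mass and would also solve \eqref{eq:pde} with $\theta=1$. This contradicts the decay in Theorem \ref{thm:langevin}.
\end{proof}

\begin{rem}\label{rem:open}
The case $\theta=0$ of Theorem \ref{thm:nonunique} shows that the conservative system of \cite{DES} can be reached in every dimension without the regularisation used in \cite{GMPS}, at least for planar data. It requires a special choice of the initial positions. Lifting the solutions of Theorem \ref{thm:langevin} instead, one finds that sufficiently fine lattice sheets with independent positions and shifts select $\theta=1$.

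Our proofs use both the uniform distribution in the cross-section and the thinness of the wire. The quantity $N^2\eps$ is the order of the expected number of pairs of the same species initially within longitudinal distance $\eps$. When it is large, such pairs interact transversally, and our comparison in total variation no longer applies. We do not know whether Theorem \ref{thm:langevin} extends to wider wires, or to independent particles in a fixed domain.
\end{rem}

\end{document}
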